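\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\newtheorem*{rem}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ST}{\textup{\textbf{S-T}}}
\newcommand{\UT}{\textup{\textbf{U-T}}}
\numberwithin{equation}{section}

\title{Fuglede's conjecture for spectra with\\ prime power or separated denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

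\begin{abstract}
Call a positive integer \emph{separated} if each of its prime factors exceeds the part of the integer composed of smaller primes. Prime powers and products of two primes are examples. We show that a bounded set $\Om\subseteq\RR$ of measure $1$ tiles the line if it has a spectrum contained in $L^{-1}\ZZ$ with $L$ separated. Nothing is assumed about the shape of $\Om$ or the period of the spectrum. We also show that every spectral subset of $\ZZ_N$ tiles if $N$, divided by the product of its odd prime factors, is separated. This covers every pattern of exponents, allows an arbitrary odd square-free cofactor, and includes all odd orders $p^2q^2r$. In every cyclic group, spectral sets of density at least $1/9$ tile. The main ingredient is a splitting of the character matrix of a spectral pair into two parts, one of which is then excluded by an operator norm estimate.
\end{abstract}

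\section{Introduction}

A bounded measurable set $\Om\subseteq\RR^d$ of positive measure is \emph{spectral} if, for some $\La\subseteq\RR^d$, the functions $e^{2\pi i\lambda\cdot x}$, $\lambda\in\La$, form an orthogonal basis of $L^2(\Om)$. Such a $\La$ is a \emph{spectrum} of $\Om$. The set $\Om$ \emph{tiles} if some family of its translates partitions $\RR^d$ up to measure zero.

Fuglede \cite{Fuglede} conjectured that the two properties are equivalent, and proved this when the spectrum or the set of translations is a lattice. The conjecture is true for convex bodies \cite{LM}. For general sets, Tao \cite{Tao} refuted it in dimension $5$. Both directions are now known to fail in dimension $3$ \cite{KM1,KM2,FMM} and in the plane \cite{ZhangPlane}. The subject of this paper is dimension $1$.

Both notions make sense in a finite abelian group $G$, with characters in place of exponentials. Following \cite{DL}, we write $\ST(G)$ for the assertion that every spectral subset of $G$ tiles $G$. By work of Dutkay and Lai \cite{DL} and of Fu and Song \cite{FS}, each direction of the conjecture on $\RR$ is equivalent to the same direction in all the groups $\ZZ_N$. The direction Tile$\Rightarrow$Spectral follows from the conditions of Coven and Meyerowitz \cite{CM}, by a theorem of \L aba \cite{Laba}, and a proof that every tile satisfies these conditions is given in the preprint \cite{Prajapati}. We deal only with Spectral$\Rightarrow$Tile.

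The statement $\ST(\ZZ_N)$ was proved for $N=p^a$ in \cite{Laba}, and for $N=p^aq$ by Malikiosis and Kolountzakis \cite{MK}. Among the later cases are $p^aq^2$ \cite{KMSV1}, many orders $p^aq^b$ \cite{Malikiosis}, $pqr$ \cite{Shi}, $pqrs$ \cite{KMSV2}, $p^aqr$ \cite{ZhangRing}, $p^2q^2r$ with $r>p^2q^2$ \cite{FKMS}, and square-free orders with rapidly growing prime factors \cite{Somlai}. The most recent results are the following.

\begin{thm}[\cite{SW,FK,TZ}]\label{known}
$\ST(\ZZ_N)$ holds if $N$ has at most two distinct prime factors, and also if $N$ is square-free.
\end{thm}

We approach the problem through a different parameter. Let $\Om\subseteq\RR$ have measure $1$. Its spectra are periodic \cite{IK}, and if it is spectral then it has a rational spectrum \cite{FS}. So a spectral $\Om$ has a spectrum contained in $L^{-1}\ZZ$ for some positive integer $L$, which we call a \emph{denominator} of that spectrum. The case $L=1$ is Fuglede's theorem on lattices.

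\begin{defn}
Let $L=p_1^{d_1}\dotsm p_t^{d_t}$, where $p_1<\dotsb<p_t$ are primes. We call $L$ \emph{separated} if
\[p_i>p_1^{d_1}\dotsm p_{i-1}^{d_{i-1}}\qquad\text{for all }2\le i\le t.\]
\end{defn}

All prime powers are separated, and so are the numbers $pq^b$ with $p<q$. The only integers up to $50$ that are not separated are $12,24,30,36,40,45$ and $48$. A divisor of a separated integer is separated.

\begin{thm}\label{line}
Let $\Om\subseteq\RR$ be a bounded measurable set of measure $1$, with a spectrum contained in $L^{-1}\ZZ$. If $L$ is separated, then $\Om$ tiles $\RR$ by a set of translations of period $L$.
\end{thm}

A spectrum of period $n$ and denominator $L$ leads to the group $\ZZ_{nL}$. Since $n$ is unrestricted, every single value of $L$ involves groups with arbitrarily many prime factors, raised to arbitrary powers. In this respect Theorem \ref{line} differs from \L aba's result on prime power denominators \cite[Theorem 1.5(ii)]{Laba}, which corresponds to the case where $nL$ itself is a prime power.

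For the finite version, let $L(N,n)$ be the largest divisor of $N/\gcd(N,n)$ whose prime factors all divide $2n$.

\begin{thm}\label{sets}
Let $A\subseteq\ZZ_N$ be a spectral set with $n$ elements. If $L(N,n)$ is separated, or if $n\ge N/9$, then $A$ tiles $\ZZ_N$.
\end{thm}

Write $N^*$ for $N$ divided by the product of its distinct odd prime factors. Then $L(N,n)$ divides $N^*$ for every $n$, and we obtain a condition on the group alone.

\begin{thm}\label{groups}
If $N^*$ is separated, then $\ST(\ZZ_N)$ holds.
\end{thm}

This contains the theorem of \cite{MK}, the case $p^aqr$ and the square-free case. It also applies when several primes are repeated. For an odd square-free $M$ coprime to the other factors, it covers the orders
\[p^2q^bM\quad(2<p<q),\qquad 4q^bM\quad(q\ge5),\qquad p^2q^2r^cM\quad(2<p<q,\ r>pq).\]
In particular, the size condition of \cite{FKMS} can be dropped when $p^2q^2r$ is odd. For any prescribed list of exponents, Theorem \ref{groups} applies to infinitely many $N$.

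The proofs yield a tiling complement that depends only on the spectrum. We say that a spectrum $B$ has a \emph{universal complement} if a single set $T$ satisfies $A\oplus T=G$ for all $A\subseteq G$ with spectrum $B$; compare \cite{DJ}. We write $\UT(G)$ if every spectrum for $G$ has one. This implies $\ST(G)$, and it is preserved when a large prime is adjoined.

\begin{thm}\label{lift}
Let $r\nmid m$ be an odd prime with $r>m^*$, and let $k\ge1$. Then $\UT(\ZZ_m)$ implies $\UT(\ZZ_{mr^k})$.
\end{thm}

\begin{cor}\label{finite}
\begin{enumerate}
\item $\UT(\ZZ_N)$ holds for $N=p^aq^bM$, where $M$ is odd, square-free and coprime to $pq$, and all prime factors of $M$ exceed $(p^aq^b)^*$.
\item Fix $D\ge1$. Then $\UT(\ZZ_N)$ holds for all $N$ with $N^*=D$ if and only if it holds for the single modulus $N_D=D\prod_{3\le r\le D}r$, the product being over primes.
\end{enumerate}
\end{cor}

All these results come from one reduction step, Theorem \ref{step}, which passes from a group of order $N$ to a group of order $N/r$. We partition the rows and the columns of the character matrix according to one base $r$ digit each. For odd $r$, Galois conjugation splits the matrix into two parts. On one part the two partitions commute, and on the other they are related by the Fourier transform of order $r$. Each part, if present, produces a submatrix of large operator norm. When $r$ exceeds the denominator contributed by the other primes, Plancherel's theorem leaves room for only one of the two parts, and the digit can then be removed.

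Several ideas come from earlier work. Tan and Zhang \cite{TZ} eliminate an odd prime that divides $N$ exactly once and does not divide $\#A$. Part (3) of Proposition \ref{split} extends their result to higher powers of the prime, and uses their idea of an $r$-adic descent. Commuting row and column projections appear in \cite{SW}. Deletion of a digit is used in \cite{Malikiosis,FK}, and large primes are removed by other arguments in \cite{FKMS,Somlai}. What is new here is the splitting for primes that divide $\#A$, and its combination with the norm estimate. The only nontrivial results we quote in the proofs are periodicity of spectra \cite{IK}, for Theorem \ref{line}, and the two-prime theorem of \cite{FK}, for Corollary \ref{finite}(1).

We do not decide the conjecture on $\RR$. The first denominator that the method misses is $12$, and it does not recover the two-prime part of Theorem \ref{known} in full. The first square-free denominator that it misses is $30$. This is also the ratio $N/\#A$ in the example of Fan and Kiss \cite{FK}, a non-tile $A\subseteq\ZZ_{324000}$ that satisfies the positive definite weak tiling condition shared by all spectral sets.

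\section{Preliminaries}\label{prelim}

Let $G$ be a finite abelian group, and let $A\subseteq G$ and $B\subseteq\wh G$ both have $n\ge1$ elements. Their \emph{character matrix} is
\[U=(\chi(a))_{a\in A,\ \chi\in B},\]
which we regard as a map $\ell^2(B)\to\ell^2(A)$. The set $B$ is a spectrum of $A$ exactly when $U^*U=nI$, or equivalently $UU^*=nI$. In that case $U$ is invertible, so no two of its rows or columns are equal. We call $B$ simply a \emph{spectrum} if it is a spectrum of at least one set. Norms of matrices are operator norms.

\begin{lemma}\label{divisor}
If $m\mid N$, then $\UT(\ZZ_N)$ implies $\UT(\ZZ_m)$.
\end{lemma}

\begin{proof}
Let $K$ be the subgroup of $\ZZ_N$ of order $m$, and let $B\subseteq\wh K$ be a spectrum. Extend each element of $B$ to a character of $\ZZ_N$, and let $T$ be a universal complement for the resulting spectrum. If $A\subseteq K$ has spectrum $B$, then $A\oplus T=\ZZ_N$, and therefore $A\oplus(T\cap K)=K$.
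\end{proof}

The next two lemmas are standard facts about the cyclotomic polynomials $\Phi_{r^k}$, where $r$ is prime.

\begin{lemma}\label{coeff}
Let $k\ge1$, let $r\nmid h$, and let $\theta$ be a primitive $r^k$-th root of unity. Suppose that $\sum_{x=0}^{r^k-1}c_x\theta^x=0$ with all $c_x\in\QQ(e^{2\pi i/h})$. Then $c_x$ depends only on $x\bmod r^{k-1}$.
\end{lemma}

\begin{proof}
Since $r\nmid h$, the polynomial $\Phi_{r^k}(X)=\sum_{j=0}^{r-1}X^{jr^{k-1}}$ is irreducible over $\QQ(e^{2\pi i/h})$. Hence $\sum_x c_xX^x=\Phi_{r^k}(X)R(X)$ with $\deg R<r^{k-1}$. Now compare coefficients.
\end{proof}

\begin{lemma}\label{count}
Let $c\ge0$, and let $F$ be a nonnegative integer-valued function on $\ZZ_{r^c}$ whose total mass is divisible by $r^\beta$ but not by $r^{\beta+1}$. Suppose that $Y\subseteq\ZZ_{r^c}$ satisfies
\[\sum_x F(x)e^{2\pi ix(y-y')/r^c}=0\qquad\text{for all distinct }y,y'\in Y.\]
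Then $\#Y\le r^\beta$.
\end{lemma}

\begin{proof}
Let $J$ be the set of $r$-adic valuations of the nonzero differences in $Y$. For $t\in J$, the polynomial $\Phi_{r^{c-t}}$ divides $\sum_xF(x)X^x$. These polynomials are distinct, monic and irreducible, so their product divides it in $\ZZ[X]$. Each takes the value $r$ at $X=1$, so $\#J\le\beta$. Two distinct elements of $Y$ differ in a base $r$ digit whose position lies in $J$. Hence $\#Y\le r^{\#J}$.
\end{proof}

Our last tool is the upper bound for submatrices.

\begin{lemma}\label{planch}
Let $H$ be a finite abelian group and $C\subseteq H$. Let $w_1,\dotsc,w_s$ be a list of characters of $H$ in which no character occurs more than $\mu$ times. Then the matrix $W=(w_\nu(z))_{z\in C,\,1\le\nu\le s}$ satisfies $\norm{W}^2\le\mu\,\#H$.
\end{lemma}

\begin{proof}
For $f\in\ell^2(C)$, Plancherel's theorem gives
\[\norm{W^*f}^2\le\mu\sum_{w\in\wh H}\Big|\sum_{z\in C}f(z)\overline{w(z)}\Big|^2=\mu\,\#H\,\norm{f}^2.\qedhere\]
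\end{proof}

\section{Row and column projections}\label{proj}

In this section and the next, $r$ is a prime, $k\ge1$, and $H$ is a finite abelian group of order prime to $r$. We put
\[G=\ZZ_{r^k}\times H,\qquad \zeta=e^{2\pi i/r^k},\qquad \om=e^{2\pi i/r}.\]
The characters of $G$ are the pairs $(y,w)\in\ZZ_{r^k}\times\wh H$, acting by $(x,z)\mapsto\zeta^{xy}w(z)$. We single out the highest digit of $x$ and the lowest digit of $y$, writing
\[x=u+r^{k-1}j,\qquad y=l+rs,\qquad 0\le u,s<r^{k-1},\quad 0\le j,l<r.\]
The indices $j$ and $l$ are read modulo $r$.

Let $A\subseteq G$ have spectrum $B$, let $n=\#A$, and let $U$ be the character matrix. Denote by $A_{u,j}$ the set of points of $A$ with given $u$ and $j$, and put $A_u=\bigcup_jA_{u,j}$. Denote by $B_l$ the set of elements of $B$ with given $l$. Let $E_{u,j}$ and $E_u$ be the coordinate projections of $\ell^2(A)$ onto $A_{u,j}$ and $A_u$. Let $Q_l$ be the coordinate projection of $\ell^2(B)$ onto $B_l$. We move the row projections to $\ell^2(B)$ by setting
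\[P_{u,j}=n^{-1}U^*E_{u,j}U,\qquad P_u=\sum_jP_{u,j}.\]
The $P_{u,j}$ are mutually orthogonal projections with sum $I$, and
\begin{equation}\label{transfer}
E_{u,j}U=UP_{u,j},\qquad \norm{E_{u,j}Uf}^2=n\norm{P_{u,j}f}^2 .
\end{equation}

We also need the matrix $W=(w(z))$, with the same rows and columns as $U$, in which the factor $\zeta^{xy}$ is omitted. Let $\Delta_u$ be the diagonal matrix on $\ell^2(B)$ with entries $\zeta^{uy}$, and put $\Theta=\sum_l\om^{-l}Q_l$. Since $\zeta^{xy}=\zeta^{uy}\om^{jl}$, we have
\begin{equation}\label{untwist}
E_{u,j}W\Delta_u=E_{u,j}U\Theta^j .
\end{equation}

\begin{lemma}\label{relation}
If $l\ne l'$, then
\[Q_lP_{u,j}Q_{l'}=\om^{j(l'-l)}\,Q_lP_{u,0}Q_{l'}\]
for all $u$ and $j$. In particular, each $P_u$ commutes with each $Q_l$.
\end{lemma}

\begin{proof}
Take $(y,w)\in B_l$ and $(y',w')\in B_{l'}$. Put $\theta=\zeta^{y'-y}$ and
\[c_x=\sum_{z:\,(x,z)\in A}\overline{w(z)}\,w'(z).\]
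The corresponding entry of $P_{u,j}$ is $n^{-1}c_x\theta^x$, where $x=u+r^{k-1}j$. Orthogonality of the two columns says that $\sum_xc_x\theta^x=0$. As $l\ne l'$, the root $\theta$ has order $r^k$, so $c_x=c_u$ by Lemma \ref{coeff}. Also $\theta^x=\theta^u\om^{j(l'-l)}$. This proves the formula. Summing over $j$ gives $Q_lP_uQ_{l'}=0$ for $l\ne l'$.
\end{proof}

Say that an operator on $\ell^2(B)$ has \emph{degree} $d\in\ZZ_r$ if it maps $\ell^2(B_l)$ into $\ell^2(B_{l+d})$ for every $l$. Every operator $X$ is uniquely a sum of components of each degree, the component of degree $d$ being $\sum_lQ_{l+d}XQ_l$. Degrees add under multiplication and change sign under taking adjoints. Consider the unitary operator
\[Z=\sum_{u,j}\om^jP_{u,j}.\]
It satisfies $Z^r=I$ and commutes with every $P_u$. Moreover
\begin{equation}\label{spectralproj}
P_{u,j}=\frac1r\sum_{t=0}^{r-1}\om^{-jt}Z^tP_u .
\end{equation}

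\begin{prop}\label{split}
Let $r$ be odd. There is an orthogonal decomposition $\ell^2(B)=V_0\oplus V_1$, preserved by $Z$ and by all $P_u$ and $Q_l$, such that $Z$ has degree $0$ on $V_0$ and degree $1$ on $V_1$. Furthermore:
\begin{enumerate}
\item If $V_0\ne\{0\}$, then $\norm{E_{u,j}UQ_l}^2\ge n$ for some $u$, $j$, $l$.
\item If $V_1\ne\{0\}$, then $\norm{E_uW}^2\ge rn$ for some $u$.
\item If $r\nmid n$, then $V_1=\{0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{relation}, for $l\ne l'$ we have
\[Q_lZ^tQ_{l'}=\Big(\sum_j\om^{j(t+l'-l)}\Big)\sum_uQ_lP_{u,0}Q_{l'}.\]
This vanishes unless $l=l'+t$. So $Z^t$ has components only in degrees $0$ and $t$. In particular $Z=D+S$, where $D$ has degree $0$ and
\begin{equation}\label{S}
S=r\sum_{l,u}Q_{l+1}P_{u,0}Q_l
\end{equation}
has degree $1$. Both $D$ and $S$ commute with the $P_u$.

Since $r$ is odd, $1$ is different from $0$, $-1$ and $2$ in $\ZZ_r$. Taking the components of degree $1$ of $Z^*Z=I$, of $ZZ^*=I$ and of $Z^2$, we obtain
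\begin{equation}\label{three}
D^*S=0,\qquad SD^*=0,\qquad DS+SD=0 .
\end{equation}
The component of degree $0$ of $Z^*Z=I$ gives $\Pi:=S^*S=I-D^*D$. From \eqref{three} and the adjoint identities,
\begin{align*}
S\Pi&=S-SD^*D=S, & \Pi S&=S+D^*SD=S,\\
D\Pi&=DS^*S=0, & \Pi D&=-S^*DS=0 .
\end{align*}
The first identity gives $\Pi^2=\Pi$, so $\Pi$ is an orthogonal projection. It has degree $0$, so it commutes with the $Q_l$, and it also commutes with the $P_u$. Let $V_1$ be its range and $V_0$ its kernel. The four identities show that $Z$ preserves both spaces, acting as $D$ on $V_0$ and as $S$ on $V_1$.

(1) On $V_0$ the normal operators $Z$, $P_u$ and $Q_l$ all commute. Hence there are $u,j,l$ and a unit vector $v$ with $P_uv=Q_lv=v$ and $Zv=\om^jv$. Then $P_{u,j}v=v$ by \eqref{spectralproj}, and $\norm{E_{u,j}UQ_lv}^2=n$ by \eqref{transfer}.

(2) Choose a unit vector $v\in V_1$ fixed by some $P_u$ and some $Q_l$. After applying a power of $Z$ we may assume that $l=0$. The vectors $Z^lv\in\ell^2(B_l)$, $0\le l<r$, are orthonormal and are fixed by $P_u$. Put $f=r^{-1/2}\sum_lZ^lv$. For each $j$, the unit vector
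\[\Theta^jf=r^{-1/2}\sum_l\om^{-jl}Z^lv\]
is an eigenvector of $Z$ with eigenvalue $\om^j$, and so it is fixed by $P_{u,j}$. By \eqref{untwist} and \eqref{transfer},
\[\norm{E_uW\Delta_uf}^2=\sum_j\norm{E_{u,j}U\Theta^jf}^2=rn .\]

(3) The entries of $nP_{u,0}$ are algebraic integers in the cyclotomic field of order $\#G$. Since $r\nmid n$, formula \eqref{S} shows that every entry of $S$ has positive valuation at every prime ideal above $r$. Suppose that $S\ne0$, and let $\nu>0$ be the least of all these valuations. Complex conjugation permutes the prime ideals above $r$, so the same lower bound holds for the entries of $S^*$. Now $S=SS^*S$ gives $\nu\ge3\nu$, which is impossible. Hence $S=0$ and $\Pi=0$.
\end{proof}

\section{Spectral$\Rightarrow$Tile, from order $N/r$ to order $N$}\label{stepsec}

We keep the notation of Section \ref{proj}. Put $G'=\ZZ_{r^{k-1}}\times H$, and let $\pi:G\to G'$ be the quotient map $(x,z)\mapsto(u,z)$. The characters of $G'$ are the pairs $(s,w)$, acting by $(u,z)\mapsto\zeta^{rus}w(z)$.

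\begin{thm}\label{step}
Let $B\subseteq\wh G$ be a spectrum with $n=r^\al n'$ elements, where $r\nmid n'$. Assume one of the following:
\begin{itemize}
\item[\textup{(a)}] $r$ is odd and $\al=0$;
\item[\textup{(b)}] $r$ is odd and $\#H<rn'$;
\item[\textup{(c)}] $r=2$ and $\#H\le n'$.
\end{itemize}
Then there is a spectrum $B'\subseteq\wh{G'}$, with $n$ or $n/r$ elements, such that $B$ has a universal complement whenever $B'$ has one.
\end{thm}

\begin{proof}
Call $B$ \emph{balanced} if $\#B_l=n/r$ for all $l$. We treat separately the balanced and the unbalanced case. Throughout, $A$ is an arbitrary set with spectrum $B$. The spectrum $B'$ and the complement that we construct will not depend on $A$.

\bigskip\noindent
\framebox{$B$ is balanced}
Here $\al\ge1$, so (b) or (c) holds.

\begin{claim}\label{norm1}
$\norm{E_{u,j}UQ_l}^2\le r^{\al-1}\#H$ for all $u$, $j$, $l$.
\end{claim}

\begin{proof}[Proof of Claim]
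By Lemma \ref{relation}, $P_uQ_l$ is a projection. All diagonal entries of $P_u$ equal $\#A_u/n$, so the rank of $P_uQ_l$ is $\#A_u\,\#B_l/n=\#A_u/r$. Thus $F(u)=\#A_u/r$ is an integer-valued function on $\ZZ_{r^{k-1}}$, of total mass $r^{\al-1}n'$.

If $(l+rs,w)$ and $(l+rs',w)$ are distinct elements of $B$, their orthogonality on $A$ says that $\sum_uF(u)\zeta^{ru(s-s')}=0$. By Lemma \ref{count}, each $w\in\wh H$ therefore occurs at most $r^{\al-1}$ times in $B_l$. The points of $A_{u,j}$ have distinct coordinates $z$. By \eqref{untwist}, the matrices $E_{u,j}UQ_l$ and $E_{u,j}WQ_l$ differ only by unimodular factors in the columns. The claim now follows from Lemma \ref{planch}.
\end{proof}

\begin{claim}\label{flat}
$Q_lP_{u,j}Q_l=r^{-1}P_uQ_l$ for all $u$, $j$, $l$.
\end{claim}

\begin{proof}[Proof of Claim]
Under (b), the bound in Claim \ref{norm1} is less than $n$. So $V_0=\{0\}$ by Proposition \ref{split}(1), and $Z^t$ has degree $t$ for every $t$. Taking the component of degree $0$ in \eqref{spectralproj} gives the claim.

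Under (c), Claim \ref{norm1} and \eqref{transfer} give $\norm{Q_lP_{u,j}Q_l}\le1/2$. The two positive operators $Q_lP_{u,0}Q_l$ and $Q_lP_{u,1}Q_l$ add up to the projection $P_uQ_l$. Each of them is therefore at most $\frac12P_uQ_l$, and equality must hold for both.
\end{proof}

The characters in $B_0$ factor through $\pi$. Let $B'=B_0$, regarded as a subset of $\wh{G'}$. For any function $\sigma$ from $\{0,\dotsc,r^{k-1}-1\}$ to $\ZZ_r$, put
\[A^\sigma=\bigcup_uA_{u,\sigma(u)}.\]
Claim \ref{flat} gives $\sum_uQ_0P_{u,\sigma(u)}Q_0=r^{-1}Q_0$. This says that the characters in $B_0$ are orthogonal on $A^\sigma$, each with squared norm $n/r$. Hence $\#A^\sigma=n/r=\#B_0$, and $B_0$ is a spectrum of $A^\sigma$. The rows of the corresponding character matrix are distinct, so $\pi$ is injective on $A^\sigma$. Thus $B'$ is a spectrum of $\pi(A^\sigma)$, for every $\sigma$.

Suppose that $T'$ is a universal complement for $B'$. For $0\le u,v<r^{k-1}$, write
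\[C_{u,j}=\{z:(u+r^{k-1}j,z)\in A\},\qquad T_v=\{z:(v,z)\in T'\}.\]
We have $\pi(A^\sigma)\oplus T'=G'$ for every $\sigma$. Changing $\sigma$ at the single place $u$ shows that $\mathbf 1_{\pi(A_{u,j})}*\mathbf 1_{T'}$ does not depend on $j$. On the slice of $G'$ with first coordinate $u+v$, this says that
\begin{equation}\label{slices}
\mathbf 1_{C_{u,j}}*\mathbf 1_{T_v}=\mathbf 1_{C_{u,0}}*\mathbf 1_{T_v}\qquad\text{on }H .
\end{equation}
Let $T=\{(v,z):0\le v<r^{k-1},\ z\in T_v\}$, now regarded as a subset of $G$, and fix $(x,z)\in G$. For each pair $u,v$ with $u+v\equiv x\bmod r^{k-1}$, there is exactly one $j$ with $u+r^{k-1}j+v\equiv x\bmod r^k$. So \eqref{slices} gives
\[(\mathbf 1_A*\mathbf 1_T)(x,z)=\sum_{u+v\equiv x\ (r^{k-1})}(\mathbf 1_{C_{u,0}}*\mathbf 1_{T_v})(z)=(\mathbf 1_{\pi(A^0)}*\mathbf 1_{T'})(\pi(x,z))=1,\]
where $A^0$ corresponds to $\sigma=0$. Hence $A\oplus T=G$.

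\bigskip\noindent
\framebox{$B$ is not balanced}
We first bound the matrices $E_uW$.

\begin{claim}\label{norm2}
$\norm{E_uW}^2\le r^\al\#H$ for all $u$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that two points of $A_u$ have the same coordinate $z$, and have highest digits $j\ne j'$. Orthogonality of the two rows gives $\sum_l\#B_l\,\om^{(j-j')l}=0$. By Lemma \ref{coeff}, $B$ is then balanced, contrary to assumption. So the points of $A_u$ have distinct coordinates $z$.

Next apply Lemma \ref{count} to $F(x)=\#\{z:(x,z)\in A\}$, which has total mass $r^\al n'$. It shows that each $w\in\wh H$ occurs at most $r^\al$ times in $B$. Lemma \ref{planch} completes the proof.
\end{proof}

\begin{claim}\label{commute}
Each $P_{u,j}$ commutes with each $Q_l$.
\end{claim}

\begin{proof}[Proof of Claim]
Under (a), $V_1=\{0\}$ by Proposition \ref{split}(3). Under (b), the bound in Claim \ref{norm2} is less than $rn$, so $V_1=\{0\}$ by Proposition \ref{split}(2). In both cases $Z$ has degree $0$, and the claim follows from \eqref{spectralproj}.

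Under (c), Claim \ref{norm2} gives $E_uWW^*E_u\le nE_u$. Both sides have trace $n\,\#A_u$, so they are equal. In particular $E_{u,0}WW^*E_{u,1}=0$, which by \eqref{untwist} means that
\[E_{u,0}U(Q_0-Q_1)U^*E_{u,1}=0 .\]
We also have $E_{u,0}U(Q_0+Q_1)U^*E_{u,1}=0$, because $UU^*=nI$. Hence $P_{u,0}Q_lP_{u,1}=0$ for $l=0,1$. Since $Q_l$ commutes with $P_u=P_{u,0}+P_{u,1}$, it commutes with each of the two summands.
\end{proof}

By Claim \ref{commute}, the operators $P_{u,j}Q_l$ are mutually orthogonal projections with sum $I$. Therefore
\[R=\sum_{u,j,l}\zeta^{-(u+r^{k-1}j)l}P_{u,j}Q_l\]
is unitary, and $(UR)^*(UR)=nI$. By \eqref{transfer}, the entry of $UR$ in row $(x,z)$ and column $(l+rs,w)$ is
\[\zeta^{-xl}\zeta^{x(l+rs)}w(z)=\zeta^{rus}w(z).\]
The rows of $UR$ are distinct, and so are its columns. It follows that $\pi$ is injective on $A$, that
\[B'=\{(s,w):(l+rs,w)\in B\text{ for some }l\}\]
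has $n$ elements, and that $B'$ is a spectrum of $\pi(A)$. If $T'$ is a universal complement for $B'$, then $\pi(A)\oplus T'=G'$, and so $A\oplus\pi^{-1}(T')=G$.
\end{proof}

\begin{rem}
The group $H$ need not be cyclic. Only the Sylow $r$-subgroup of $G$ is required to be cyclic in Theorem \ref{step}.
\end{rem}

\section{Spectral$\Rightarrow$Tile, $G=\ZZ_N$}\label{cyclic}

For a prime $r\mid N$, write $N=r^km$ and $n=r^\al n'$, with $r\nmid mn'$. Theorem \ref{step} applies to $\ZZ_N\cong\ZZ_{r^k}\times\ZZ_m$, and then $G'\cong\ZZ_{N/r}$. It replaces the pair $(N,n)$ by $(N/r,n)$ or by $(N/r,n/r)$. In both cases the ratio $N/n$ does not increase, and the new value of $L(N,n)$ divides the old one.

Theorem \ref{sets} follows from the next statement.

\begin{prop}\label{universal}
Let $B$ be a spectrum for $\ZZ_N$ with $n$ elements. If $L(N,n)$ is separated, or if $n\ge N/9$, then $B$ has a universal complement.
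\end{prop}

\begin{proof}
We use induction on $N$. Theorem \ref{step} preserves each of the two hypotheses, so it is enough to find a prime to which that theorem applies, or else to exhibit the complement.

Suppose first that $L=L(N,n)$ is separated. If some odd prime divides $N$ but not $n$, then (a) applies to it. Otherwise $L=N/\gcd(N,n)$. If $L=1$, then $n=N$, and $\{0\}$ is a universal complement. If $L>1$, let $r$ be the largest prime factor of $L$. Then
\[L=r^{k-\al}L',\qquad\text{where}\quad L'=\frac{m}{\gcd(m,n')}\ge\frac m{n'}.\]
If $r$ is odd, then $L'<r$ because $L$ is separated, and (b) applies. If $r=2$, then $L'=1$, and (c) applies.

Suppose next that $n\ge N/9$. If $N/\gcd(N,n)$ is a power of $2$, then we are in the first case. Otherwise some odd prime $r$ has $\al<k$, and
\[\frac m{n'}=\frac Nn\,r^{\al-k}\le\frac9r\le r .\]
Equality throughout is impossible, since $r\nmid m$. So (b) applies.
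\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
An odd prime factor of $N$ that does not divide $n$ is absent from $L(N,n)$. One that divides $n$ has a smaller exponent in $L(N,n)$ than in $N$. Hence $L(N,n)$ divides $N^*$, and is separated for every $n$. Proposition \ref{universal} now gives $\UT(\ZZ_N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
We prove $\UT(\ZZ_N)$ for all $N=m_1r^{k_1}$ with $m_1\mid m$ and $k_1\ge0$, by induction on $N$. For $k_1=0$ this follows from Lemma \ref{divisor}. Let $k_1\ge1$, and consider a spectrum with $n=r^\al n'$ elements, where $r\nmid n'$. If some odd prime divides $m_1$ but not $n$, we apply Theorem \ref{step}(a) to that prime. Otherwise every odd prime factor of $m_1$ divides $n'$, so that
\[m_1/n'\le m_1^*\le m^*<r,\]
and we apply Theorem \ref{step}(b) to $r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
(1) We use the following result of Fan and Kiss \cite[Theorem 1.2 and Lemma 3.1]{FK}. Let $h\ge0$ be a function on $\ZZ_{p^aq^b}$ with $h(0)=1$ and $\wh h\ge0$. Then all sets $A$ with $\mathbf 1_A*h=1$ tile the group, and they have a common tiling complement.

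For a spectrum $B$ with $n$ elements, take $h(g)=n^{-2}\big|\sum_{\chi\in B}\chi(g)\big|^2$. This function is nonnegative and positive definite, and $h(0)=1$. If $A$ has spectrum $B$, then $U^*U=nI$ gives $\mathbf 1_A*h=1$. Hence $\UT(\ZZ_{p^aq^b})$ holds. Multiplying a modulus $m$ by a new odd prime does not change $m^*$, so Theorem \ref{lift} allows us to adjoin the prime factors of $M$ one at a time.

(2) Since $N_D^*=D$, one implication is trivial. For the other, let $N^*=D$. Every odd prime factor of $N$ that exceeds $D$ divides $N$ exactly once. Removing these primes leaves a divisor $m$ of $N_D$ with $m^*=D$. Lemma \ref{divisor} gives $\UT(\ZZ_m)$, and Theorem \ref{lift} restores the removed primes one at a time.
\end{proof}

\section{Spectral$\Rightarrow$Tile, $G=\RR$}\label{real}

We now prove Theorem \ref{line}. The passage to a finite group follows the usual decomposition into fibers, as in \cite{DJ,DL}. We rely on the theorem of Iosevich and Kolountzakis \cite{IK}: every spectrum of a bounded measurable subset of $\RR$ of measure $1$ is periodic, with a positive integer period.

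Let $\La\subseteq L^{-1}\ZZ$ be a spectrum of $\Om$. Write $\La=\Gamma+n\ZZ$, where $n$ is a positive integer and $\Gamma\subseteq[0,n)$. For $0\le t<1/n$, put
\[\Om_t=\{j\in\ZZ:t+j/n\in\Om\}.\]
As $\Om$ is bounded, the sets $\Om_t$ are finite, and only finitely many different ones occur.

Let $\gamma,\gamma'\in\Gamma$, put $\delta=\gamma'-\gamma$, and let $\nu\in\ZZ$. Then
\[\int_\Om e^{2\pi i(\delta+n\nu)x}\,dx=\int_0^{1/n}e^{2\pi in\nu t}\Big(e^{2\pi i\delta t}\sum_{j\in\Om_t}e^{2\pi i\delta j/n}\Big)dt .\]
The left side is $1$ if $\delta=\nu=0$, and is $0$ otherwise. By uniqueness of Fourier coefficients, for almost every $t$ the set $\Om_t$ has $n$ elements and the functions
\begin{equation}\label{fiberchars}
j\mapsto e^{2\pi i\gamma j/n},\qquad\gamma\in\Gamma,
\end{equation}
are orthogonal on it. In particular $\#\Gamma\le n$.

Suppose that $\#\Gamma<n$. Choose a set $E\subseteq[0,1/n)$ of positive measure on which $\Om_t$ equals a fixed set $C$ with $n$ elements. Choose also a nonzero vector $(c_j)_{j\in C}$ orthogonal to all the functions \eqref{fiberchars}. Define $f(t+j/n)=c_j$ for $t\in E$ and $j\in C$, and $f=0$ elsewhere. Then $f$ is a nonzero element of $L^2(\Om)$ orthogonal to $e^{2\pi i\lambda x}$ for every $\lambda\in\La$, a contradiction. Hence $\#\Gamma=n$.

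Put $N=nL$. Since $L\Gamma\subseteq\ZZ$, the functions \eqref{fiberchars} form a set $B$ of $n$ characters of $\ZZ_N$. For almost every $t$, their matrix on $\Om_t$ is square with orthogonal columns, so its rows are distinct. Thus $\Om_t$ is mapped injectively into $\ZZ_N$, and its image has spectrum $B$.

The number $L(N,n)$ divides $L$, so it is separated. By Proposition \ref{universal}, $B$ has a universal complement. Let $T\subseteq\ZZ$ be its preimage, a set of period $N$. Then $\Om_t\oplus T=\ZZ$ for almost every $t$. This means that the translates of $\Om$ by $n^{-1}T$ tile $\RR$. The set $n^{-1}T$ has period $N/n=L$, and Theorem \ref{line} is proved. \qed

\end{document}
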